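\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\Tor}{\mathsf{T}}
\newcommand{\HFD}{H_{FD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
\Large Harmonic cocycles, transient characters\\ and property $\HFD$ for metabelian groups
\end{center}
\begin{center}
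Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\centerline{\textsc{Abstract}}
\begin{center}
\parbox{11cm}{\small
We determine which finitely generated metabelian groups have Shalom's property $\HFD$.
There are exactly two obstructions, and both depend only on the derived subgroup as a module: an infinite set of unitary eigenvalues, and an invariant measure of finite capacity on the characters which a random walk drives to the trivial one.
The main step shows that a harmonic cocycle, written as a virtual coboundary over the dual of an Abelian normal subgroup, has a non-zero value at infinity.
It follows that every finitely presented linear group with the Liouville property has $\HFD$.
Baumslag's torsion-free metabelian group has $\HFD$ although its Hirsch length is infinite. Its analogues in $d$ variables over $\ff_p$ have $\HFD$ exactly when $(2p)^d<p^2(p+1)^d$.}
\end{center}

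\section{Introduction}

A unitary representation is weakly mixing if it has no non-zero finite-dimensional subrepresentation. A finitely generated group $G$ has \textbf{property $\HFD$} if $\overline{H}^1(G,\pi)=0$ for every weakly mixing $\pi$.
Shalom \cite{Sh} introduced this property and proved that it is a quasi-isometry invariant of amenable groups. He also proved that an infinite amenable group with $\HFD$ virtually surjects onto $\zz$, which is the starting point of Ozawa's proof of Gromov's theorem \cite{Oz}.

Shalom raised the problem of describing the solvable groups with $\HFD$, and conjectured that they are those of finite Hirsch length \cite[\S6]{Sh}.
Polycyclic groups and $(\zz/n)\wr\zz$ have the property, while $\zz\wr\zz$ does not \cite{Sh}.
Cornulier \& Tessera \cite{CT} proved it for solvable groups of finite Pr\"ufer rank, which gives one half of the conjecture for torsion-free groups. Erschler \& Ozawa \cite{EO} gave sufficient conditions in terms of random walks.
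Brieussel \& Zheng \cite{BZ} then refuted both directions of the conjecture, using groups which have torsion and are not finitely presented.
To our knowledge no other characterisation has been proposed, even for metabelian groups.
The present paper solves the problem for metabelian groups. Solvable groups of larger derived length are only reached under extra hypotheses.

Let $G$ be finitely generated, and let $A\lhd G$ and $Q=G/A$ be Abelian. Then $A$ is generated as a $\zz Q$-module by finitely many elements $a_1,\dots,a_k$. Put
\[
\Tor(A)=\{z\in\widehat Q \mid F(z)=0 \text{ for all } F\in\Ann_{\zz Q}A\},
\qquad
V(\chi)=\sum_{i=1}^k|\chi(a_i)-1|^2\quad(\chi\in\widehat A).
\]
Fix an irreducible, symmetric, finitely supported random walk $(Y_n)$ on $Q$, started at the identity and lazy (it stays put with positive probability).
Call a character $\chi\neq1$ of $A$ \textbf{transient} if $\sum_nV(Y_n\chi)<\infty$ almost surely.
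Say that a $Q$-invariant $\sigma$-finite Borel measure $\nu$ on $\widehat A\setminus\{1\}$ has \textbf{finite capacity} if there is a Borel function $\varphi:\widehat A\to[0,1]$ such that
\begin{equation}\label{eqcap}
\int V\varphi^2\dd\nu<\infty,\qquad \int|\varphi\circ u-\varphi|^2\dd\nu<\infty\quad\text{for all }u\in Q,
\end{equation}
and such that $\varphi(Y_n\chi)\to1$ almost surely for $\nu$-almost every $\chi$. This holds with $\varphi=1$ whenever $\int V\dd\nu<\infty$.

\begin{teo}\label{tmain}
The metabelian group $G$ has property $\HFD$ if and only if both of the following hold.\\
\hspace*{1ex}{\bf 1.} The set $\Tor(A)$ is finite.\\
\hspace*{1ex}{\bf 2.} No non-zero invariant measure of finite capacity is carried by the transient characters.\\
\emph{In particular,} the property depends only on the $\zz Q$-module $A$, and not on the extension.
\end{teo}

The proof is completed in \S\ref{ssmain}. It grows out of two ideas of Gournay \cite{Go}.
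The first is that harmonicity lets one follow a normal subgroup along the random walk. Gournay shows in this way that harmonic cocycles of weakly mixing representations factor through the FC-centre, and that those of ergodic representations of Liouville groups factor through the centre.
The second is to write a cocycle as a virtual coboundary and to read off its reduced class from the values at infinity, which he does for $\ell^p$-cohomology.
Here the two are combined for an arbitrary Abelian normal subgroup, whose conjugacy classes may be infinite (Proposition \ref{tlimit}). This also gives the following result, valid for all finitely generated groups.

\begin{teo}\label{tnil}
Let $\mu$ be a symmetric probability measure on $G$ with finite generating support, and let $N\lhd G$ be nilpotent.
Assume that every bounded $\mu$-harmonic function is $N$-invariant, for example that $G$ is $\mu$-Liouville.
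Then $N$ acts trivially on the span of the image of any $\mu$-harmonic cocycle of a unitary representation.
\end{teo}

\begin{cor}\label{tlin}
Let $G$ be a finitely generated linear group which is $\mu$-Liouville for some $\mu$ as above. Let $G_0\lhd G$ have finite index, with $N=[G_0,G_0]$ nilpotent.
Then $G$ has $\HFD$ if and only if $\Tor(N/[N,N])$ is finite, where $Q=G_0/N$.
This is always the case when $G$ is finitely presented.
\end{cor}

Such a $G_0$ exists by the theorems of Tits and Mal'cev, since Liouville groups are amenable. See Erschler \& Frisch \cite{EF} for algebraic conditions ensuring the Liouville property.

Theorem \ref{tmain} can be made completely explicit on Baumslag's groups
\[
B=\zz[x^{\pm1},(1+x)^{-1}]\rtimes\zz^2,\qquad
B_{d,p}=\ff_p[x_i^{\pm1},(1+x_i)^{-1}:1\le i\le d]\rtimes\zz^{2d}.
\]
Here $p$ is prime, and the generators of the acting group multiply by $x_i$ and $1+x_i$. These groups are linear and finitely presented \cite{Ba1,Ba2}.

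\begin{teo}\label{tbaum}
{\bf 1.} The group $B$ has property $\HFD$.\\
\hspace*{1ex}{\bf 2.} The group $B_{d,p}$ has property $\HFD$ if and only if $(2p)^d<p^2(p+1)^d$.
\end{teo}

The group $B$ is torsion-free and contains $\zz\wr\zz$. So Shalom's conjecture fails for torsion-free groups as well, even for finitely presented metabelian ones.
The inequality in item 2 reads $d\le4$ for $p=2$ and $d\le5$ for $p=3$. Thus $B_{5,2}$ is a finitely presented counterexample to the other direction of the conjecture.
Moreover $B_{5,2}$ and $B_{5,3}$ have the same Hirsch length and Krull dimension, but only the second has $\HFD$.
The threshold comes from the dimension of Pascal's triangle modulo $p$.

Some further debts should be recorded. The two constructions of cocycles in \S\ref{smeta} generalise those of Shalom for $\zz\wr\zz$ and of Brieussel \& Zheng for $(\zz/2)\wr\zz^3$.
Proposition \ref{tlimit} is a relative of the convergence of Dirichlet functions along random walks, due to Ancona, Lyons \& Peres \cite{ALP}. Its proof uses standard tools: a Doob transform, the ground state identity, and an absolute continuity argument in the manner of Kakutani.
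For bounded harmonic functions, independence from the extension is due to Erschler \& Frisch \cite{EF}, and the r\^ole of recurrent conjugacy classes is studied by Gournay in \cite{Go2}.

\medskip
{\it Organisation of the paper.}
\S\ref{sprel} collects facts on harmonic cocycles and produces the virtual coboundaries.
\S\ref{sinf} studies their values at infinity and proves Theorem \ref{tnil}.
\S\ref{smeta} contains the proofs of Theorem \ref{tmain}, Corollary \ref{tlin} and Theorem \ref{tbaum}.1.
\S\ref{sbaum} proves Theorem \ref{tbaum}.2, and uses only the statement of Theorem \ref{tmain}.
\S\ref{sques} lists some questions.

\section{Reduced cohomology}\label{sprel}

\subsection{Harmonic cocycles}

Throughout, $\mu$ is a symmetric probability measure on $G$ with finite generating support, and $X_n=s_1\cdots s_n$ is the associated random walk. Hilbert spaces may be assumed separable.
A \textbf{cocycle} for $\pi$ is a map $b:G\to\Hi$ with $b(gh)=b(g)+\pi(g)b(h)$. It is \textbf{harmonic} if $\sum_s\mu(s)b(s)=0$. Put $\|b\|_\mu^2=\sum_s\mu(s)\|b(s)\|^2$.
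We use the following known facts.

\begin{itemize}
\item[(F1)] Every class in $\overline H^1(G,\pi)$ contains exactly one harmonic cocycle \cite{Gu}. The projection of a harmonic cocycle to an invariant subspace is harmonic.
\item[(F2)] If $b_0$ is the harmonic cocycle in the reduced class of $b$, then $\frac1n\EE\|b(X_n)\|^2\to\|b_0\|_\mu^2$ \cite[Lemma 2.2]{EO}.
\item[(F3)] Property $\HFD$ passes to quotients and to subgroups of finite index, and virtually Abelian groups have it \cite{Sh}.
\end{itemize}

When $g$ and $h$ commute, the cocycle relation gives
\begin{equation}\label{eqcomm}
(\pi(g)-1)b(h)=(\pi(h)-1)b(g).
\end{equation}
When $N\lhd G$ acts trivially, the restriction $b_{|N}$ is a homomorphism and $b(gng^{-1})=\pi(g)b(n)$ for $n\in N$.

\subsection{Virtual coboundaries}\label{ssvirt}

Let $A\lhd G$ be Abelian; the quotient is arbitrary for now. The group $G$ acts on $\Omega=\widehat A\setminus\{1\}$ by $(g\chi)(a)=\chi(g^{-1}ag)$.
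Assume that $\pi$ has no non-zero $A$-invariant vector. By the spectral theorem,
\[
\Hi=\int_\Omega^\oplus\Hi_\chi\dd m(\chi),
\]
where $m$ is a quasi-invariant probability measure and $\pi(a)$ acts on $\Hi_\chi$ by the scalar $\chi(a)$.

Let $\mathcal S$ be the space of all measurable sections, modulo null sets. Write $|\xi|$ and $(\xi\mid\eta)$ for the pointwise norm and scalar product.
For a bounded function $\varphi$ one has $\pi(g)(\varphi\xi)=(\varphi\circ g^{-1})\pi(g)\xi$. Hence $\pi$ extends to $\mathcal S$, and
\begin{equation}\label{eqjac}
(\pi(g)\xi\mid\pi(g)\eta)=J_g\cdot(\xi\mid\eta)\circ g^{-1},\qquad\text{where } J_g=\frac{\mathrm{d}\,g_*m}{\mathrm{d}m}.
\end{equation}
In particular $|\pi(g)\xi|=\kappa(g)|\xi|$, where $\kappa(g)f=J_g^{1/2}\,f\circ g^{-1}$ is the Koopman action. No non-zero element of $\mathcal S$ is $A$-invariant.

\begin{lem}\label{tvirt}
For every cocycle $b$ there is $v\in\mathcal S$ with $b(g)=\pi(g)v-v$ for all $g\in G$.
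\end{lem}
\begin{proof}
Set $v(\chi)=b(a)(\chi)/(\chi(a)-1)$, for any $a\in A$ with $\chi(a)\neq1$. By \eqref{eqcomm} this does not depend on $a$, and the formula of the lemma holds on $A$.
So $b'(g)=b(g)-\pi(g)v+v$ is an $\mathcal S$-valued cocycle which vanishes on $A$.
For $a\in A$ one then has $\pi(a)b'(g)=b'(ag)=b'(g\cdot g^{-1}ag)=b'(g)$. Thus $b'(g)=0$.
\end{proof}

\section{Values at infinity}\label{sinf}

Keep the setting of \S\ref{ssvirt}, and let $b(g)=\pi(g)v-v$ be harmonic, so that $\sum_s\mu(s)\pi(s)v=v$.
Since $G$ is countable, we may discard an invariant null set and assume that all identities hold pointwise.
For each $\chi$, the function $h_\chi(g)=(\pi(g)v)(\chi)$ is then a $\mu$-harmonic map $G\to\Hi_\chi$, and
\begin{equation}\label{eqeigen}
h_\chi(ag)=\chi(a)h_\chi(g)\qquad(a\in A,\ g\in G).
\end{equation}
This section is devoted to the following statement.

\begin{prop}\label{tlimit}
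For almost every $\chi$ with $v(\chi)\ne0$, the following event has positive probability: the sequence $h_\chi(X_n)$ converges to a non-zero vector, and $\sum_n|(X_n^{-1}\chi)(a)-1|^2<\infty$ for all $a\in A\cap\supp\mu$.
\end{prop}

\subsection{A reversible chain}

Put $f=|v|$, $\Omega_+=\{f>0\}$ and $P=\sum_s\mu(s)\kappa(s)$. Define
\[
E=\sum_s\mu(s)|b(s)|^2,\qquad \rho=E/f^2,\qquad w=\min(\rho,1),
\]
with $\rho=\infty$ outside $\Omega_+$. The triangle inequality gives $f\le Pf\le f+\sqrt E$.

Consider the Markov chain $(Z_n)$ on $\Omega_+$ which, from $\chi$, picks $s$ with probability $\mu(s)\kappa(s)f(\chi)/Pf(\chi)$ and moves to $s^{-1}\chi$. Denote its law and expectation by $\widetilde\PP_\chi$ and $\widetilde\EE_\chi$.
Its operator $T\varphi=P(f\varphi)/Pf$ is a self-adjoint contraction of $L^2(\widetilde m)$, where $\widetilde m=f\,Pf\cdot m$, and
\[
\mathcal E(\varphi):=\langle(1-T)\varphi,\varphi\rangle_{\widetilde m}=\frac12\sum_s\mu(s)\int(\varphi-\varphi\circ s^{-1})^2f\,\kappa(s)f\dd m .
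\]
If $E\le f^2$ then $fPf\le2f^2$, and if $E>f^2$ then $fPf\le2E$. In both cases $w\,fPf\le2E$, so
\begin{equation}\label{eqw}
\int w\dd\widetilde m\le2\|b\|_\mu^2<\infty.
\end{equation}

\begin{lem}\label{tground}
If $\varphi\in L^2(\widetilde m)$ is real, and extended by $0$ outside $\Omega_+$, then $\varphi v\in\Hi$ and
\[
\sum_s\mu(s)\|\pi(s)(\varphi v)-\varphi v\|^2\le2\mathcal E(\varphi).
\]
\end{lem}
\begin{proof}
The first claim holds because $f^2\le fPf$. Let $c_s=\Re(\pi(s)v\mid v)$. Then $|c_s|\le f\kappa(s)f$, and harmonicity gives $\sum_s\mu(s)c_s=f^2$.
Therefore the left-hand side equals
\[
2\sum_s\mu(s)\int(\varphi^2-\varphi\cdot\varphi\circ s^{-1})\,c_s\dd m,
\]
and these integrals converge absolutely.
By \eqref{eqjac}, $\int(\varphi\circ s^{-1})^2c_s\dd m=\int\varphi^2c_{s^{-1}}\dd m$. As $\mu$ is symmetric, the expression above is
$\sum_s\mu(s)\int(\varphi-\varphi\circ s^{-1})^2c_s\dd m\le2\mathcal E(\varphi)$.
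\end{proof}

\begin{lem}\label{tsumm}
For almost every $\chi\in\Omega_+$, one has $\widetilde\PP_\chi\big(\sum_n\rho(Z_n)<\infty\big)>0$.
\end{lem}
\begin{proof}
Let $\Omega_\infty$ be the set of $\chi\in\Omega_+$ for which this probability is $0$. From such a point, $\sum_nw(Z_n)=\infty$ almost surely.
The chain cannot leave $\Omega_\infty$. It cannot enter it either, because every allowed move can be reversed.

Let $w'=w\mathbf 1_{\Omega_\infty}$, which is in $L^2(\widetilde m)$ by \eqref{eqw}. For $\eps,\lambda>0$, the equation $(1+\lambda+\eps w'-T)\varphi=\eps w'$ has a unique solution in $L^2(\widetilde m)$, namely
\[
\varphi_\lambda(\chi)=\widetilde\EE_\chi\sum_{n\ge0}\eps w'(Z_n)\prod_{j=0}^n\big(1+\lambda+\eps w'(Z_j)\big)^{-1}.
\]
As $\lambda\downarrow0$, this increases to a telescoping sum whose value is
\[
1-\widetilde\EE_\chi\prod_{j\geq0}\big(1+\eps w'(Z_j)\big)^{-1}=\mathbf 1_{\Omega_\infty}(\chi).
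\]
Pairing the equation with $\varphi_\lambda$ gives $\mathcal E(\varphi_\lambda)\le\eps\int w\dd\widetilde m$.
By Lemma \ref{tground} and Fatou's lemma, $v'=\mathbf 1_{\Omega_\infty}v$ satisfies
\[
\sum_s\mu(s)\int|\pi(s)v'-v'|^2\dd m\le4\eps\|b\|^2_\mu.
\]
Since $\eps$ is arbitrary, $v'$ is $G$-invariant, hence zero. So $\Omega_\infty$ is null.
\end{proof}

\subsection{Back to the random walk}

\begin{proof}[Proof of Proposition \ref{tlimit}]
Fix $\chi$ as in Lemma \ref{tsumm}. Put $M_n=h_\chi(X_n)$ and $\rho_n=\rho(X_n^{-1}\chi)$, and let $(\mathcal F_n)$ be the filtration of the steps.
The process $(M_n)$ is a martingale. By \eqref{eqjac}, on $\{M_n\neq0\}$,
\begin{equation}\label{eqvar}
\EE\big[|M_{n+1}|^2\mid\mathcal F_n\big]=(1+\rho_n)|M_n|^2,\qquad \EE\big[|M_{n+1}|\mid\mathcal F_n\big]\ge|M_n|.
\end{equation}
View $\widetilde\PP_\chi$ as a law on sequences of steps, so that $Z_n=X_n^{-1}\chi$. Again by \eqref{eqjac}, its density with respect to $\PP$ on $\mathcal F_n$ is
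\[
L_n=\prod_{j<n}\frac{|M_{j+1}|}{\EE[|M_{j+1}|\mid\mathcal F_j]}\ \le\ \frac{|M_n|}{|M_0|},
\]
where $L_n=0$ as soon as some $M_j$ with $j\le n$ vanishes.

Let $\tau$ be the first $n$ such that $\rho_0+\dots+\rho_n>K$. Choose $K$ so that $\widetilde\PP_\chi(\tau=\infty)>0$.
By \eqref{eqvar}, the process $|M_{n\wedge\tau}|^2\prod_{j<n\wedge\tau}(1+\rho_j)^{-1}$ is a martingale. Hence $\EE|M_{n\wedge\tau}|^2\le e^K|M_0|^2$.
So the martingales $M_{n\wedge\tau}$ and $L_{n\wedge\tau}$ are bounded in $L^2(\PP)$, and converge almost surely and in $L^2$. Writing $L_\infty$ for the limit of the second,
\[
\EE\big[L_\infty\mathbf 1_{\{\tau=\infty\}}\big]=\lim_n\widetilde\PP_\chi(\tau>n)>0.
\]
Thus the event $\{\tau=\infty,\ L_\infty>0\}$ has positive $\PP$-probability. On this event $M_n$ converges, its limit has norm at least $L_\infty|M_0|>0$, and $\sum_n\rho_n\le K$.
It remains to note that $\rho(\psi)\ge\mu(a)|\psi(a)-1|^2$ for all $\psi\in\Omega$ and $a\in A$.
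\end{proof}

\subsection{Nilpotent normal subgroups}

\begin{proof}[Proof of Theorem \ref{tnil}]
First let $A\lhd G$ be an Abelian subgroup contained in $N$, and let $b\neq0$ be a harmonic cocycle for a representation without $A$-invariant vectors. We derive a contradiction.

Pick $\chi$ as in Proposition \ref{tlimit}. Let $\Theta_g$ be the unit vector in the direction of $\lim_nh_\chi(gX_n)$ when this limit exists and is non-zero, and $0$ otherwise.
The function $\Phi(g)=\EE\,\Theta_g$ is bounded and harmonic. It is not identically zero, since $\Phi(X_n)=\EE[\Theta_e\mid\mathcal F_n]\to\Theta_e$ almost surely.
By \eqref{eqeigen}, $\Phi(ag)=\chi(a)\Phi(g)$. As $\chi\neq1$, some coordinate of $\Phi$ is a bounded harmonic function which is not $N$-invariant, contrary to the hypothesis.

To prove the theorem, it suffices by (F1) to show that $b=0$ when $\pi$ has no non-zero $N$-invariant vector. We argue by induction on the nilpotency class of $N$; there is nothing to prove if $N$ is trivial.
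Let $A$ be the centre of $N$. By the first step, $b$ takes its values in the $A$-invariant vectors.
For $a\in A$, \eqref{eqcomm} then shows that $b(a)$ is $N$-invariant, so $b(a)=0$. Hence $b$ descends to $G/A$, and the induction hypothesis applies to $N/A$.
\end{proof}

\section{Metabelian groups}\label{smeta}

From now on $Q=G/A$ is Abelian, and $A$ is written additively. The following device makes the class of the extension irrelevant.
For $t\in Q$ with a lift $\tilde t\in G$, the map $\delta_t(g)=g\tilde tg^{-1}\tilde t^{-1}$ takes values in $A$ and satisfies
\begin{equation}\label{eqdelta}
\delta_t(gh)=\delta_t(g)+g\cdot\delta_t(h),\qquad \delta_t(a)=(1-t)a\quad(a\in A).
\end{equation}

\subsection{Unitary eigenvalues}

\begin{lem}\label{ttoral}
{\bf 1.} If there is a non-zero equivariant homomorphism from $A$ to a weakly mixing representation of $Q$, then $\Tor(A)$ is infinite.\\
\hspace*{1ex}{\bf 2.} If $\Tor(A)$ is infinite, then $G$ does not have $\HFD$.
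\end{lem}
\begin{proof}
{\bf 1}: a non-zero vector in the image is killed by $\Ann A$. Its spectral measure is therefore carried by $\Tor(A)$. This measure has no atoms, by weak mixing.

{\bf 2}: an infinite real algebraic set contains an arc, so $\Tor(A)$ carries an atomless probability measure $\varsigma$.
For $z\in\Tor(A)$, the kernel of evaluation at $z$ is a prime ideal in the support of $A$. By Nakayama's lemma there is a non-zero homomorphism $\lambda_z:A\to\cc$ with $\lambda_z(ua)=z(u)\lambda_z(a)$ for $u\in Q$.
As $\zz Q$ is Noetherian, the possible vectors $(\lambda_z(a_i))_i$ are the solutions of a finite linear system depending continuously on $z$. So $\lambda_z$ can be chosen Borel in $z$, with $\max_i|\lambda_z(a_i)|=1$.

Let $u\in Q$ act on $L^2(\varsigma)$ by multiplication by $z(u)$. This representation is weakly mixing.
Choose $t$ such that $z(t)\ne1$ on a set of positive measure. By \eqref{eqdelta}, $b(g)(z)=\lambda_z(\delta_t(g))$ defines a cocycle which does not vanish on $A$.
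All coboundaries vanish on $A$, so the reduced class of $b$ is non-zero.
\end{proof}

\subsection{Transient characters}

We begin with three remarks.
For fixed $\chi$, the event $\sum_nV(Y_n\chi)<\infty$ is invariant under finite permutations of the steps. By the Hewitt--Savage law it has probability $0$ or $1$.
Next, conditioning on the first step shows that the set of transient characters is $Q$-invariant.
Lastly, a character $\chi\neq1$ with a finite orbit is not transient, since the walk visits infinitely often a point of the orbit where $V>0$.

\begin{lem}\label{tnec}
Assume that $\overline H^1(G,\pi)\neq0$ for some $\pi$ without non-zero $A$-invariant vectors. Then the transient characters carry a non-zero invariant measure of finite capacity.
\end{lem}
\begin{proof}
Choose $\mu$ so that its support contains the $a_i$ and its image in $Q$ is the law of $Y_1$. Take $Y_n$ to be the image of $X_n^{-1}$.
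Let $b\neq0$ be harmonic, and keep the notation of \S\ref{sinf}. The action $\kappa$ factors through $Q$.

By the Hewitt--Savage law, for each $\chi$ the upper and lower limits of $|h_\chi(X_n)|=\kappa(Y_n^{-1})f(\chi)$ are almost surely constant. Call them $f^+(\chi)$ and $f^-(\chi)$.
Conditioning on the first step gives $\kappa(u)f^\pm=f^\pm$ for all $u\in Q$.
By Proposition \ref{tlimit}, almost every $\chi\in\Omega_+$ is transient and satisfies $0<f^-(\chi)=f^+(\chi)<\infty$.
By invariance the same is true on $Q\Omega_+$, and $f^+$ vanishes outside this set.
So $\nu=(f^+)^2m$ is non-zero, $\sigma$-finite, invariant and carried by the transient characters.

Let $\varphi=\min(1,f/f^+)$ on $Q\Omega_+$, and $\varphi=0$ elsewhere. On $Q\Omega_+$ one has $\varphi\circ u^{-1}=\min(1,\kappa(u)f/f^+)$. Hence $\varphi(Y_n\chi)\to1$ almost surely.
Moreover, if $g\in G$ lifts $u$, then
\[
\int|\varphi\circ u^{-1}-\varphi|^2\dd\nu\le\int|\kappa(g)f-f|^2\dd m\le\|b(g)\|^2 .
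\]
Finally, $\int V\varphi^2\dd\nu\le\int Vf^2\dd m=\sum_i\|b(a_i)\|^2$.
\end{proof}

\begin{lem}\label{tsuff}
If the transient characters carry a non-zero invariant measure $\nu$ of finite capacity, then $G$ does not have $\HFD$.
\end{lem}
\begin{proof}
No transient character is fixed by $Q$. So for some $t\in Q$ the invariant set $\{\chi\mid t\chi\neq\chi\}$ has positive measure, and we restrict $\nu$ to it.
Put $\chi'=\chi\circ(1-t)$, which is non-trivial. Since $V(\chi')\le2V(\chi)+2V(t^{-1}\chi)$ and $(u\chi)'=u\chi'$, the character $\chi'$ is transient for almost every $\chi$.

By \eqref{eqdelta}, the formula
\[
(\pi(g)\xi)(\chi)=\chi(\delta_t(g))\,\xi(g^{-1}\chi)
\]
defines a unitary representation on $L^2(\nu)$, in which $a\in A$ acts by multiplication by $\chi'(a)$.
A non-zero finite-dimensional subrepresentation would yield a finite orbit of eigencharacters of $A$. These would be of the form $\chi'$, hence transient, which is impossible. So $\pi$ is weakly mixing.

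Let $\varphi$ be as in \eqref{eqcap}. The function $\chi\mapsto(\chi(a)-1)\varphi(\chi)$ is in $L^2(\nu)$ for $a=a_i$. By \eqref{eqcap} and invariance the same holds for $a=ua_i$, and then for all $a\in A$ by the triangle inequality.
Therefore $b(g)=\pi(g)\varphi-\varphi$ is a cocycle with values in $L^2(\nu)$. We show that its reduced class is non-zero.

Let $\sigma$ be the symmetric probability measure on $A$ which puts mass $\frac1{8k}$ on each $\pm a_i$ and the rest on $0$. Then
\[
\sum_a\sigma(a)\chi'(a)=1-U(\chi),\qquad\text{where } U(\chi)=\tfrac1{8k}V(\chi')\in[0,\tfrac12].
\]
Let $\mu_0$ be a symmetric finitely supported lift to $G$ of the law of $Y_1$, with $\mu_0(e)>0$. Take $\mu=\sigma*\mu_0*\sigma$, and again let $Y_n$ be the image of $X_n^{-1}$.

Condition on the $\mu_0$-steps, and write $U_j=U(Y_j\chi)$. The $\sigma$-steps are independent. So by \eqref{eqdelta} the conditional mean of $\chi(\delta_t(X_n))$ has modulus at most $\prod_{j=1}^n(1-U_j)$.
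The conditional mean of $|b(X_n)(\chi)|^2$ is thus at least
\[
2\varphi(\chi)\varphi(Y_n\chi)\Big(1-\prod_{j=1}^n(1-U_j)\Big)=2\varphi(\chi)\varphi(Y_n\chi)\sum_{j=1}^nU_j\prod_{i=j+1}^n(1-U_i).
\]
Integrate, and take $Y_j\chi$ as the new variable in the $j$-th term. Since $\nu$ is invariant and the increments are independent and symmetric, this gives $\EE\|b(X_n)\|^2\ge2\sum_{j=1}^nI_{j,n-j}$, where
\[
I_{j,l}=\int U(\chi)\;\EE\big[\varphi(Y_j\chi)\big]\;\EE\Big[\varphi(Y_l\chi)\prod_{i=1}^l\big(1-U(Y_i\chi)\big)\Big]\dd\nu(\chi).
\]
By Fatou's lemma,
\[
\liminf_{j,l\to\infty}I_{j,l}\ \ge\ \int U(\chi)\;\EE\prod_{i\ge1}\big(1-U(Y_i\chi)\big)\dd\nu(\chi).
\]
The infinite product is almost surely positive because $\chi'$ is transient. Also $U>0$ on a set of positive measure, because $\chi'\ne1$ and $\nu$ is invariant.
So $\liminf_n\frac1n\EE\|b(X_n)\|^2>0$, and (F2) concludes the proof.
\end{proof}

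\subsection{Proof of the criterion and corollaries}\label{ssmain}

\begin{proof}[Proof of Theorem \ref{tmain}]
The two conditions are necessary by Lemmas \ref{ttoral}.2 and \ref{tsuff}.
Assume they hold, and let $b$ be a harmonic cocycle for a weakly mixing $\pi$. By Lemma \ref{tnec} and (F1), $b$ takes its values in the $A$-invariant vectors.
Then $b_{|A}$ is an equivariant homomorphism, so it vanishes by Lemma \ref{ttoral}.1. Hence $b$ descends to $Q$, and $b=0$ by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tbaum}.1]
The walk on $\zz^2$ is recurrent, so no character is transient. The set $\Tor(A)$ consists of the pairs $(x,1+x)$ with $|x|=|1+x|=1$, and there are two of them.
\end{proof}

The next lemma uses the invariant of Bieri \& Strebel \cite{BS}. For a finitely generated $\zz Q$-module $M$, let $\Sigma_M$ be the set of non-zero homomorphisms $\xi:Q\to\mathbb R$ such that $M$ is finitely generated over the monoid ring of $\{\xi\ge0\}$. They prove the following.
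\begin{itemize}
\item $\Sigma_M$ depends only on $\Ann M$, and is contained in $\Sigma_{M'}$ for every quotient $M'$ of $M$.
\item If $\Sigma_M$ contains every $\xi\ne0$, then $M$ is finitely generated as a group.
\item If an extension of $M$ by $Q$ is a quotient of a finitely presented solvable group, then $\Sigma_M\cup-\Sigma_M$ contains every $\xi\ne0$.
\end{itemize}

\begin{lem}\label{tfp}
If the metabelian group $G$ is a quotient of a finitely presented solvable group, then $\Tor(A)$ is finite.
\end{lem}
\begin{proof}
Let $J\supset\Ann A$ be the ideal of elements of $\zz Q$ which vanish on $\Tor(A)$, and let $R=\zz Q/J$. Then $\Sigma_R\supset\Sigma_A$.
The involution of $\zz Q$ induced by $u\mapsto u^{-1}$ is complex conjugation on $\widehat Q$, so it preserves $J$. Hence $\Sigma_R=-\Sigma_R$, and $\Sigma_R$ contains every $\xi\neq0$.
Thus $R$ is finitely generated as a group, and has only finitely many ring homomorphisms to $\cc$. Distinct points of $\Tor(A)$ give distinct homomorphisms.
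\end{proof}

\begin{proof}[Proof of Corollary \ref{tlin}]
Let $A=N/[N,N]$. If $\Tor(A)$ is infinite, then $G_0/[N,N]$ does not have $\HFD$, and neither does $G$ by (F3).

Conversely, let $b\neq0$ be a $\mu$-harmonic cocycle for a weakly mixing $\pi$. By Theorem \ref{tnil}, we may assume that $N$ acts trivially.
Since $G/N$ is virtually Abelian, (F3) shows that $b_{|N}\ne0$. This homomorphism factors through $A$, and the restriction of $\pi$ to $G_0$ is still weakly mixing. By Lemma \ref{ttoral}.1, $\Tor(A)$ is infinite.

If $G$ is finitely presented then so is the solvable group $G_0$, and Lemma \ref{tfp} applies to $G_0/[N,N]$.
\end{proof}

\section{Positive characteristic}\label{sbaum}

Let $A=\ff_p[\zz^D]/I$, with $I$ a proper ideal and $D\ge2$, and write $t^u$ for the monomial of exponent $u\in\zz^D$. Here $\Tor(A)$ is empty, so only the transient characters matter.

Identify a character of $A$ with a linear form $\omega:A\to\ff_p$, and then with the \textbf{pattern} $\omega(u)=\omega(t^u)$ on $\zz^D$.
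Take $a_1=1$, and let $(Y_n)$ be the lazy simple random walk. A non-zero pattern is then transient exactly when the walk almost surely visits its support only finitely often.

The set of patterns is invariant under translations. It is also invariant under Frobenius: if $\omega$ is a pattern, so is $v\mapsto\omega(u+pv)$ for every $u$, because $F(t^p)=F(t)^p\in I$ for $F\in I$.
Let $\Lambda_r=\zz^D\cap[-r,r]^D$ and
\[
W(r)=\min\big\{\,|\Lambda_r\cap\supp\omega|\ :\ \omega\text{ a pattern with }\omega(0)\ne0\,\big\}.
\]
Below, $c$ and $C$ are positive constants which do not depend on the scale or on the pattern.

\subsection{Large supports are recurrent}

\begin{prop}\label{tthick}
If $W(r)\ge cr^\beta$ for all $r\ge1$, with $\beta>D-2$, then no character is transient.
\end{prop}
\begin{proof}
Fix $s$ with $D-2<s<\beta$, and a power $q\geq p$ of $p$ such that $W(q)\ge3^Dq^s$. Let $\omega$ be a non-zero pattern. After a translation we may assume $\omega(0)\neq0$. Let $R=q^n$ with $n$ large.

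We first build a Frostman measure on the support. Define random points by $z_n=0$ and $z_j=z_{j+1}+q^jv_j$, where $v_j$ is uniform in
\[
\{v\in\Lambda_q\mid\omega(z_{j+1}+q^jv)\neq0\}.
\]
By Frobenius invariance this set has at least $W(q)$ elements.
Note that $z_j\in q^j\zz^D$. So a given value of $z_j$ can come from at most $3^D$ values of $z_{j+1}$. By descending induction, $\PP(z_j=z)\le q^{-s(n-j)}$ for all $z$.
Also $z_0-z_j\in\Lambda_{2q^j}$, so if $z_0\in x+\Lambda_{q^j}$ then $z_j$ takes one of at most $7^D$ values.
The law $\vartheta$ of $z_0$ is thus carried by $\Lambda_{2R}\cap\supp\omega$, and
\begin{equation}\label{eqfrost}
\vartheta(x+\Lambda_r)\le C(r/R)^s\qquad(x\in\zz^D,\ 1\le r\le R).
\end{equation}

Now apply the second moment method to $S=\sum_{R^2\le j\le2R^2}\vartheta(Y_j)$. The local central limit theorem gives $\EE S\ge cR^{2-D}$.
For $1\le j\le R^2$, combine the Gaussian bound $\PP(Y_j=y)\le Cj^{-D/2}e^{-c|y|^2/j}$ with \eqref{eqfrost} on a tiling by cubes of side $\lceil\sqrt j\rceil$. This yields
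\[
\EE\,\vartheta(x+Y_j)\le Cj^{(s-D)/2}R^{-s}\qquad\text{for all }x.
\]
Since $s>D-2$, it follows that $\sum_{j=0}^{R^2}\EE\,\vartheta(x+Y_j)\le CR^{2-D}$. By the Markov property, $\EE S^2\le CR^{2-D}\,\EE S$.
Hence $\PP(S>0)\ge(\EE S)^2/\EE S^2\ge c$ for all large $n$. So with positive probability the walk visits $\supp\omega$ infinitely often.
\end{proof}

\subsection{Pascal's triangle has the smallest dimension}

In this subsection $A=\ff_p[x^{\pm1},y^{\pm1}]/(y-1-x)$. The patterns are the solutions of $\omega(i,j+1)=\omega(i,j)+\omega(i+1,j)$, which form Ledrappier's subshift \cite{Le}. Put
\[
\theta=\tfrac12p(p+1),\qquad\alpha=\log_p\theta<2.
\]
Let $K=\ff_p(x)$ and $K_0=\ff_p(x^p)=\ff_p(y^p)$. The first lemma is a variant of the weight-retaining property of Massey, Costello \& Justesen \cite{MCJ}.

\begin{lem}\label{tweight}
A non-zero $K_0$-linear map $\lambda:K\to K_0$ is non-zero on at least $\theta$ of the monomials $x^iy^j$ with $0\le i,j<p$.
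\end{lem}
\begin{proof}
Let $O$ be the local ring of $K_0$ at $y^p=0$, and $\mathfrak m=y^pO$.
The powers of $y$ span $K$ over $K_0$, and $\lambda(y^{l+p})=y^p\lambda(y^l)$. So there is a largest integer $n$ with $\lambda(y^n)\notin\mathfrak m$, and $\lambda(y^l)\in O$ for all $l>n-p$.
For $0\le e,i<p$, expanding $x^i=(y-1)^i$ gives
\[
(-1)^i\lambda(x^iy^{n-e})\equiv\sum_{l=0}^e(-1)^l\binom il\lambda(y^{n-e+l})\pmod{\mathfrak m}.
\]
The right-hand side is a polynomial in $i$ over $O/\mathfrak m=\ff_p$, of degree exactly $e$. It is therefore non-zero for at least $p-e$ values of $i$.
The vanishing of $\lambda(x^iy^j)$ depends only on $j$ modulo $p$, and $\sum_{e=0}^{p-1}(p-e)=\theta$.
\end{proof}

\begin{lem}\label{tcount}
For every $\beta<\alpha$ there is $c>0$ such that $W(r)\ge cr^\beta$ for all $r\geq 1$.
\end{lem}
\begin{proof}
Let $\mathcal C\subset(\zz/p)^2$ have fewer than $\theta$ elements. By Lemma \ref{tweight}, the monomials $t^v=x^{v_1}y^{v_2}$ with $v\in[0,p)^2$ and $v\bmod p\notin\mathcal C$ span $K$ over $K_0$.
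Clear denominators, and multiply by the monomials $t^{pv}$. This gives a non-zero $h\in\ff_p[x^p]$ and a constant $C_0$ with the following property.
For every such $\mathcal C$ and every $u\in\zz^2$, the element $ht^u$ is an $\ff_p$-combination of monomials $t^v$ with $v\in u+\Lambda_{C_0}$ and $v\bmod p\notin\mathcal C$.
The ring $A/hA$ is finite, so there is $\ell\ge1$ with $x^\ell-1\in hA$ and $y^\ell-1\in hA$.

Let $\omega(0)\ne0$, let $0<\eps<1$, and let $r$ be large. There are two cases.

Suppose first that $\Lambda_{\eps r}\cap\supp\omega$ meets fewer than $\theta$ classes modulo $p$. Then $\omega(ht^u)=0$ for all $u\in\Lambda_{\eps r-C_0}$.
Hence $\omega$ is $\ell$-periodic in both directions on $\Lambda_{\eps r-C_1}$, for some constant $C_1$. As $\omega(0)\neq0$, its support has at least $c(\eps r)^2$ points in $\Lambda_r$.

Otherwise, there are points $u_1,\dots,u_\theta$ of $\Lambda_{\eps r}\cap\supp\omega$ in distinct classes. Each $v\mapsto\omega(u_i+pv)$ is a pattern which does not vanish at $0$.
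So each of these classes contains at least $W((1-\eps)r/p)$ points of $\Lambda_r\cap\supp\omega$.

Altogether, for $r\ge r_0(\eps)$,
\[
W(r)\ge\min\big\{c(\eps r)^2,\ \theta\,W\big((1-\eps)r/p\big)\big\}.
\]
Define $\beta_\eps<2$ by $\theta\,((1-\eps)/p)^{\beta_\eps}=1$. Since $W\ge1$, induction gives $W(r)\ge c_\eps r^{\beta_\eps}$. Finally, $\beta_\eps\to\alpha$ as $\eps\to0$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{tbaum}.2]
For $B_{d,p}$ one has $D=2d$. The patterns are the functions on $(\zz^2)^d$ which satisfy Pascal's rule in each of the $d$ factors.
The inequality $(2p)^d<p^2(p+1)^d$ is equivalent to $d\alpha>D-2$.
Equality never occurs. For $d\le2$ the strict inequality holds, and for $d\ge3$ the two sides have different $p$-adic valuations.

Assume $d\alpha>D-2$. Choosing the $d$ coordinates one after the other shows that $W(r)$ is at least the $d$-th power of the corresponding function for one factor.
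By Lemma \ref{tcount} and Proposition \ref{tthick}, no character is transient. So $B_{d,p}$ has $\HFD$ by Theorem \ref{tmain}.

Assume now $d\alpha<D-2$; in particular $d\ge3$. Let $F=1+X^{-1}-Y^{-1}\in\ff_p[X^{\pm1},Y^{\pm1}]$. A function on $\zz^2$ satisfies Pascal's rule exactly when its generating series is killed by $F$.
Let $\gamma_n$ be the array of coefficients of
\[
F^{p^n-1}=\prod_{j<n}F^{p-1}(X^{p^j},Y^{p^j}).
\]
The polynomial $F^{p-1}$ has $\theta$ terms, with exponents in $\{1-p,\dots,0\}^2$. So the support of $\gamma_n$ has $\theta^n$ points, and at most $C\theta^j$ of them lie in any square of side $p^j$.
Since $F^{p^n}$ has three terms, $\gamma_n$ violates Pascal's rule at only three places.

Let $\omega_n=\gamma_n\otimes\dots\otimes\gamma_n$ on $(\zz^2)^d$. Let $\nu_n$ be $\theta^{-nd}$ times the counting measure on the translates of $\omega_n$.
This is an invariant measure on the locally compact space $\ff_p^{\zz^D}\setminus\{0\}$, and it gives mass $1$ to each of the compact open sets $\{\omega(u)\neq0\}$. These sets cover the space, so a subsequence converges vaguely to an invariant measure $\nu$ with $\nu\{\omega(0)\neq0\}=1$.

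The functions which violate one of the $d$ rules at a given place form a compact open set of $\nu_n$-measure at most $3d\,\theta^{-n}$. So $\nu$ is carried by patterns.
Moreover $\int V\dd\nu<\infty$, so $\nu$ has finite capacity.
The closed conditions $|\Lambda_{p^j}\cap\supp\omega|\le C\theta^{jd}$ also pass to the limit.
The Green function of the walk is $O(|u|^{2-D})$. Hence, for $\nu$-almost every $\omega$, the expected number of visits to $\supp\omega$ is at most
\[
C\sum_{j\ge0}p^{j(2-D)}\theta^{jd}=C\sum_{j\ge0}p^{j(d\alpha-D+2)}<\infty.
\]
Thus $\nu$ is carried by transient characters, and $B_{d,p}$ does not have $\HFD$ by Theorem \ref{tmain}.
\end{proof}

\section{Questions}\label{sques}

In all the examples above, the measure in Theorem \ref{tmain} exists as soon as one character is transient.

\begin{ques}
If $A$ has a transient character, must $G$ fail to have $\HFD$?
\end{ques}

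A positive answer to the next question would extend Theorem \ref{tmain} to all amenable linear groups. Theorem \ref{tnil} gives it for Liouville groups.

\begin{ques}
Let $G$ be finitely generated, with $N\lhd G$ nilpotent and $G/N$ Abelian. If $G/[N,N]$ has $\HFD$, does $G$?
\end{ques}

Lastly, let $B_d$ be the analogue of $B_{d,p}$ with coefficients in $\zz$. The group $B_1=B$ has $\HFD$. For $d\ge5$ the group $B_d$ does not, since it surjects onto $B_{d,2}$.

\begin{ques}
Do $B_2$, $B_3$ and $B_4$ have property $\HFD$?
\end{ques}

\end{document}
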